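# A short proof of the fractal Goodstein principle and of its independence from KP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Duque and Weiermann proved that every fractal Goodstein process terminates, and that Kripke–Platek set theory does not prove this for the greedy hierarchy. We give short proofs of both theorems. Termination follows from a least-counterexample argument that uses no collapsing function. Independence follows by inserting ordinal notations into the process one at a time, without fundamental sequences.

## 1. Definitions and results

### Substitution

Let $\Omega$ be the first uncountable ordinal. A *radix* is an integer $b\ge2$, or $\Omega$. We expand natural numbers in a finite radix, and ordinals below $\varepsilon_{\Omega+1}$ in radix $\Omega$. In either case, each $n>0$ has a unique *decomposition* $n=b^ea+r$ with $0<a<b$ and $r<b^e$. Here $e,r<n$. The *digits* of $n$ are $a$ and the digits of $e$ and $r$. Zero has no digits.

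For radices $b,c$ and a map $f$ on digits, define $T=T^f_{b,c}$ by

$$T(0)=0,\qquad T(b^ea+r)=c^{T(e)}f(a)+T(r).\tag{1}$$

### The process

The following definitions are those of [FW].

A *base hierarchy* is a nonempty set $B$ of integers $\ge2$ in which each element divides the next. Let $S_B(n)$ be the least element of $B$ above $n$, or $\infty$ if there is none. The *base* of $n\ge\min B$ is the largest element $\operatorname{base}_B(n)\le n$ of $B$. Such an $n$ is *critical* if its base divides it.

Let $B,C$ be base hierarchies with $\min B\le\min C$. The *upgrade* ${\uparrow}={\uparrow}_B^C$ fixes all $n<\min B$. If $n\ge\min B$ has base $b$, call $d\in C$ *admissible for $n$* when

$${\uparrow}(n-1)<T^{\uparrow}_{b,d}(n)<S_C(d).$$

Then ${\uparrow}n=T^{\uparrow}_{b,c}(n)$ for the least admissible $c$, and ${\uparrow}n=\infty$ if there is none. The upgrade is strictly increasing where it is finite.

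We call $C$ a *good successor* of $B$ if the upgrade is finite everywhere and

> **(G)** whenever $q\in B\setminus\{\min B\}$ and $y={\uparrow}(q-1)$, no multiple of $\operatorname{base}_C(y)$ lies strictly between $y$ and $S_C(y)$.

A *dynamical hierarchy* is a sequence $(B_t)_{t\in\mathbb N}$ in which each $B_{t+1}$ is a good successor of $B_t$. Write ${\uparrow}_t$ for the upgrade from $B_t$ to $B_{t+1}$. The *Goodstein sequence* of $m$ is given by $m_0=m$ and, as long as $m_t>0$,

$$m_{t+1}={\uparrow}_tm_t-1.$$

Let $\min B=p_0<p_1<\cdots$ be the critical numbers of $B$. Put $c_0=p_0+1$. Given $C_j=\{c_0,\dots,c_j\}$, let $c_{j+1}$ be the least multiple of $\max C_j$ above ${\uparrow}_B^{C_j}(p_{j+1}-1)$. The *greedy successor* of $B$ is $B^+=\{c_0,c_1,\dots\}$. The *greedy hierarchy* is given by $\mathcal D_0=\{2\}$ and $\mathcal D_{t+1}=\mathcal D_t^+$.

**Theorem A.** *For every dynamical hierarchy, every Goodstein sequence reaches $0$.*

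**Theorem B.** *The greedy hierarchy is a dynamical hierarchy. Let $G(m)$ be the time at which its Goodstein sequence starting from $m$ reaches $0$. Then $G$ eventually dominates every provably recursive function of* KP *(with infinity). In particular,* KP *does not prove that all these sequences terminate.*

### Previous proofs

Theorems A and B are the two main theorems of Fernández-Duque and Weiermann [FW], with the second stated as a growth bound.

Their termination proof assigns ordinals through the collapsing function $\vartheta$, with a correction term. It then verifies that the assignment is monotone and invariant under upgrades. Their independence proof uses a second assignment, several notions of normal form, and a simulation of fundamental sequences.

Fernández-Duque, Morreel and Weiermann [FMW] later found a single, sharp $\vartheta$-assignment that serves both purposes. It is defined by a finer case distinction, and their lower bound again uses fundamental sequences. It also yields phase transition results, which we do not address.

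### What is new

The contribution here is the two proofs.

* For Theorem A we show directly that the direct limit of the upgrades is well-ordered. Only the least counterexample at each stage receives an ordinal, and this is done by the plain substitution (1).
* For Theorem B we map ordinals to numbers. In the greedy hierarchy, a critical number receives a new base that exceeds the upgrades of all smaller numbers. This leaves room to insert one more ordinal at every stage. No fundamental sequences, and no normal form conditions on numbers, are needed.

We use no lemma from [FW] or [FMW]. The only external input is the classical ordinal analysis of KP, stated in §5.1. It is needed only for Theorem B, and [FW] also relies on a form of it.

Several general ideas are borrowed. Direct limits occur in the dilator approach to Goodstein sequences [Ab, AFRW], and Freund [Fr] builds Bachmann–Howard fixed points as direct limits. Taking coefficients from the well-founded part of an order is standard in well-ordering proofs; see [RW]. Padding a descending sequence to slow it down is an idea of H. Friedman.

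## 2. Two lemmas on substitution

First let $b,c$ be finite, and let $f:[0,b)\to\mathbb N$ be strictly increasing and fix $0$ and $1$. Directly from (1), $T(b)=c$ and $T(n)$ is weakly increasing in $c$. Moreover, if $p$ is a positive multiple of $b$ and $r<b$, then

$$T(p)\text{ is a positive multiple of }c,\qquad T(p+r)=T(p)+f(r).\tag{2}$$

In particular, $T(n)\ge c$ for $n\ge b$.

For arbitrary radices, a *digit map from $b$ to $c$* is a strictly increasing partial map from $[0,b)$ to $[0,c)$ that fixes $0$ and $1$.

**Lemma 1.** *Let $f$ be a digit map from $b$ to $c$. On the set of all $n$ whose digits lie in the domain of $f$, the map $T=T^f_{b,c}$ is strictly increasing, and*

$$T^g_{c,d}\circ T^f_{b,c}=T^{g\circ f}_{b,d}$$

*for every radix $d$ and every map $g$ defined on the range of $f$.*

*Proof.* We show by induction on $n$ that $m<n$ implies $Tm<Tn$. The case $m=0$ is clear. Otherwise take decompositions $m=b^{e'}a'+r'$ and $n=b^ea+r$. The triple $(e',a',r')$ precedes $(e,a,r)$ lexicographically. By induction, $(Te',fa',Tr')$ precedes $(Te,fa,Tr)$, and $Tr'<T(b^{e'})=c^{Te'}$. Since also $fa'<c$, we get $Tm<Tn$.

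It follows that $Tr<c^{Te}$, so the right side of (1) is a decomposition in radix $c$. The composition rule now follows by induction. ∎

**Lemma 2.** *Let $C$ be a good successor of $B$. Let $n\ge\min B$, $b=\operatorname{base}_B(n)$ and $c=\operatorname{base}_C({\uparrow}n)$. Write $T_d=T^{\uparrow}_{b,d}$.*

*(a) We have ${\uparrow}n=T_c(n)$ and ${\uparrow}b=S_C({\uparrow}(b-1))\le c$.*

*(b) If ${\uparrow}b\le y\le{\uparrow}n$ and $d=\operatorname{base}_C(y)$, then $\uparrow$ restricts to a digit map from $b$ to $d$, and $y\le T_d(n)$. This inequality is strict if $y<{\uparrow}n$.*

*(c) If $n$ is critical, then so is ${\uparrow}n$, and ${\uparrow}(n+r)={\uparrow}n+{\uparrow}r$ for $r<b$. If in addition $n+b\in B$, then ${\uparrow}(n+b)={\uparrow}n+c$.*

*Proof.* (a) An admissible $d$ satisfies $d\le T_d(n)<S_C(d)$. So the least one is the base of ${\uparrow}n$. Since $T_d(b)=d$, the bases admissible for $b$ are exactly those above ${\uparrow}(b-1)$. Finally, ${\uparrow}b\in C$ and ${\uparrow}b\le{\uparrow}n$ give ${\uparrow}b\le c$.

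(b) By (a), ${\uparrow}b\le d$. So we have a digit map, and $T_d$ is strictly increasing. The case $y={\uparrow}n$ is (a). Otherwise choose $m\in(b,n]$ with ${\uparrow}(m-1)\le y<{\uparrow}m$. Both $m-1$ and $m$ have base $b$, and the base of ${\uparrow}(m-1)$ is at most $d$. Hence

$${\uparrow}(m-1)\le T_d(m-1)<T_d(m).$$

If $T_d(m)\le y$, then $d$ is admissible for $m$, so ${\uparrow}m\le T_d(m)\le y$, a contradiction. Thus $y<T_d(m)\le T_d(n)$.

(c) By (2), $c$ divides ${\uparrow}n$. Each base divides the next, so $n+b\le S_B(b)$ and ${\uparrow}n+c\le S_C(c)$. For $0<r<b$, the number $n+r$ therefore has base $b$, and

$$T_c(n+r)={\uparrow}n+{\uparrow}r<{\uparrow}n+c\le S_C(c).$$

By induction on $r$, the base $c$ is admissible for $n+r$. No smaller base is admissible, since ${\uparrow}(n+r-1)\ge c$. This proves the sum formula.

If $n+b\in B$, apply (G) to $y={\uparrow}(n+b-1)$, which lies in $[{\uparrow}n,{\uparrow}n+c)$. It gives $S_C(y)={\uparrow}n+c$, and $S_C(y)={\uparrow}(n+b)$ by (a). ∎

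## 3. Proof of Theorem A

Let $L$ be the direct limit of the linear orders

$$\mathbb N\xrightarrow{\ \uparrow_0\ }\mathbb N\xrightarrow{\ \uparrow_1\ }\mathbb N\longrightarrow\cdots.$$

Write $[n]_t$ for the element represented by $n$ at stage $t$, so that $[n]_t=[{\uparrow}_tn]_{t+1}$. A Goodstein sequence satisfies $[m_{t+1}]_{t+1}<[m_t]_t$. It therefore suffices to show that $L$ is well-ordered.

Let $W$ consist of the elements of $L$ whose predecessors are well-ordered. It is a well-ordered initial segment of $L$, which we identify with a countable ordinal. Note that $L\setminus W$ has no least element.

A number $r<\min B_t$ is fixed by all later upgrades, so $[r]_t$ is the finite ordinal $r$. By Lemma 2(a), ${\uparrow}_t\min B_t=\min B_{t+1}$. Hence all predecessors of $[\min B_t]_t$ are finite ordinals, and $[\min B_t]_t\in W$.

**Step 1.** *If $q\in B_t\setminus\{\min B_t\}$ and $[q-1]_t\in W$, then $[q]_t\in W$.*

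Write $q=p+b$, where $b$ is the preceding base. Then $p$ is critical with base $b$, and $[p]_t\in W$. Let $p_s,q_s$ be the images of $p,q$ at stage $s\ge t$, and let $b_s$ be the base of $p_s$. By Lemma 2(a,c) and induction, $p_s$ is critical and

$$q_s=p_s+b_s\in B_s,\qquad {\uparrow}_s(p_s+r)=p_{s+1}+{\uparrow}_sr\quad(r<b_s).$$

So $[p_s+r]_s\mapsto[r]_s$ is a well-defined order embedding of the interval $\{z:[p]_t\le z<[q]_t\}$. Its values lie below $[p]_t$, because $r<b_s\le p_s$. This interval is therefore well-ordered, and $[q]_t\in W$.

**Step 2.** Suppose $W\ne L$. For all large $t$ there is a least $n_t$ with $[n_t]_t\notin W$. We have $n_t>\min B_t$, and $n_t\notin B_t$ by Step 1. So the base $d_t$ of $n_t$ is smaller than $n_t$, and minimality gives

$${\uparrow}_td_t<n_{t+1}\le{\uparrow}_tn_t.$$

The map $w_t(a)=[a]_t$, for $a<d_t$, takes its values in $W$. It is thus a digit map from $d_t$ to $\Omega$. Put

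$$o_t=T^{w_t}_{d_t,\Omega}(n_t).$$

Lemma 2(b) gives $n_{t+1}\le T^{\uparrow_t}_{d_t,d_{t+1}}(n_t)$. Apply $T^{w_{t+1}}_{d_{t+1},\Omega}$ to both sides. Since $w_{t+1}\circ{\uparrow}_t=w_t$ on $[0,d_t)$, Lemma 1 yields

$$o_{t+1}\le o_t,$$

with strict inequality whenever $n_{t+1}<{\uparrow}_tn_t$.

The ordinals $o_t$ are eventually constant. Hence so are the elements $[n_t]_t$. Their eventual value is the least element of $L\setminus W$, a contradiction. ∎

## 4. The greedy successor

**Lemma 3.** *$B^+$ is a good successor of $B$, and every critical number $p$ of $B$ satisfies*

$$\operatorname{base}_{B^+}({\uparrow}p)>{\uparrow}(p-1).\tag{F}$$

*Proof.* Observe first that appending bases greater than ${\uparrow}n$ to the end of the target hierarchy does not change the upgrade on $[0,n]$. Indeed, each chosen base stays admissible, and the conditions on smaller bases are unchanged.

We prove by induction on $j$ that $C_j$ is a base hierarchy with maximum $c_j$, and that the upgrade to $C_j$ satisfies

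$${\uparrow}(p_j-1)<c_j\le{\uparrow}n<\infty\qquad(p_j\le n<p_{j+1}).\tag{3}$$

For $j=0$ the first inequality is clear. For $j>0$, the induction hypothesis shows that $c_j$ is a proper multiple of $c_{j-1}$. By the observation, appending it changes no upgrade below $p_j$. So $c_{j-1}\le{\uparrow}(p_j-1)<c_j$.

All $n\in[p_j,p_{j+1})$ have the same base $b\le p_j$, and $\uparrow$ restricts to a digit map from $b$ to $c_j$. Since $S_{C_j}(c_j)=\infty$, the base $c_j$ is admissible for $p_j$. A smaller admissible base could only be $c_{j-1}$. By (2), it would produce a multiple of $c_{j-1}$ strictly between ${\uparrow}(p_j-1)$ and $c_j$, contrary to the definition of $c_j$.

For each subsequent $n<p_{j+1}$ in turn, $c_j$ is admissible by Lemma 1. No smaller base is admissible, since ${\uparrow}(n-1)\ge c_j$. This proves (3).

By the observation, the upgrades to $B^+$ and to $C_j$ agree below $p_{j+1}$. So the upgrade to $B^+$ is finite, and (3) gives (F). Every $q\in B\setminus\{\min B\}$ is some $p_{j+1}$, so (G) holds by the definition of $c_{j+1}$. ∎

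Thus $(\mathcal D_t)$ is a dynamical hierarchy. The only further facts we use about it are (F) and $\mathcal D_0=\{2\}$.

## 5. Proof of Theorem B

Write $2_0=\Omega_0=1$, $2_{x+1}=2^{2_x}$ and $\Omega_{x+1}=\Omega^{\Omega_x}$.

### 5.1. The classical input

We use the standard notation system for the Bachmann–Howard ordinal; see [Ra]. Let $H(\alpha,\rho)$ be the closure of $\rho\cup\{0,\Omega\}$ under $+$, $\xi\mapsto\omega^\xi$ and $\psi{\restriction}\alpha$. Let $\psi\alpha$ be the least $\rho<\Omega$ with $H(\alpha,\rho)\cap\Omega=\rho$. The function $\psi$ is weakly increasing, and its values are $\varepsilon$-numbers. The Bachmann–Howard ordinal is

$$\eta=H(\varepsilon_{\Omega+1},0)\cap\Omega=\sup_x\psi\Omega_x.$$

Every element of $H(\varepsilon_{\Omega+1},0)$ has a unique finite term. One uses Cantor normal form hereditarily, stopping at $\Omega$ and at countable $\varepsilon$-numbers. Each of the latter is written in its *normal form* $\psi\alpha$, where $\alpha\in H(\alpha,\psi\alpha)$, and one continues with $\alpha$. Each $\psi\Omega_x$ is in normal form, since $\Omega_x\in H(0,0)$. Terms are coded by natural numbers in the usual elementary way.

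**Theorem K.** *If $F$ is provably recursive in* KP, *there are $\lambda<\eta$ and Kalmár elementary functions $g,h$ such that every $h(x,k)$ codes an ordinal below $\lambda$, and*

$$F(x)=g(x,\ell(x)),\qquad \ell(x)=\min\{k:h(x,k+1)\ge h(x,k)\}.$$

*Here the values of $h$ are compared as ordinals.*

This is the ordinal analysis of KP [Jä], combined with the description of provably recursive functions by elementary descent recursion [FS, Bu]. See [Ra] for an exposition, and also [CR, footnote 1].

Let $N\xi$ be the number of occurrences of $\Omega$, $\omega$ and $\psi$ in the term for $\xi$. Thus $N$ is additive over Cantor normal forms, and $Ne\le N(\omega^e)\le Ne+1$. Omitting zeros and plus signs, a term with $N\le n$ is a word of length at most $2n$ in the four symbols “$\Omega$”, “$\omega($”, “$\psi($” and “$)$”. So there are at most $25^n$ such terms.

### 5.2. Shapes

We give each ordinal $\gamma$ a *shape* $\sigma\gamma$. It will describe the expansion of the number that represents $\gamma$. Digits of ordinals are always taken in radix $\Omega$.

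Let $E(\xi)=\Omega^\xi$, with iterates $E^k$. If $\gamma\in[2,\eta)$ is not an $\varepsilon$-number, write $\gamma=\omega^\alpha+\beta$, where $\omega^\alpha$ is the first summand of its Cantor normal form. Then $\alpha,\beta<\gamma$. Otherwise write $\gamma=\psi\alpha$ in normal form. In these two cases put

$$\sigma(\omega^\alpha+\beta)=E^2(\Omega\alpha+\beta),\qquad \sigma(\psi\alpha)=E^5(\alpha).$$

Every shape is a power $\Omega^e$ with $e>1$. Shapes of the first kind lie below those of the second, since $\Omega\alpha+\beta<\Omega^\Omega=E^3(0)$.

**Lemma 4.** *Let $2\le\gamma<\eta$.*

*(a) Every digit $a$ of $\sigma\gamma$ satisfies $a<\gamma$ and $Na\le N\gamma$.*

*(b) If $2\le\delta<\gamma$ and all digits of $\sigma\gamma$ are below $\delta$, then $\sigma\delta<\sigma\gamma$.*

*Proof.* (a) For shapes of the first kind, the digits are among $1,\alpha,\beta$, and the claim is clear. Let $\gamma=\psi\alpha$. The digits of $\sigma\gamma$ are $1$ and those of $\alpha$.

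Consider the set of ordinals whose digits are all below the $\varepsilon$-number $\gamma$. It contains $\gamma\cup\{\Omega\}$ and is closed under addition. It is closed under $\xi\mapsto\omega^\xi$ as well, because $\omega^{\Omega e+a}=\Omega^e\omega^a$ and every infinite digit of $e$ is a digit of $\Omega e$. The $\psi$-values in $H(\alpha,\gamma)$ lie below $\gamma$. So this set contains $H(\alpha,\gamma)$, and hence contains $\alpha$.

For the bound on $N$, let $a=\sum_i\omega^{a_i}$ in Cantor normal form. Then $\omega^\mu a=\sum_i\omega^{\mu+a_i}$, and the Cantor normal form of $a_i$ is a final part of that of $\mu+a_i$. Hence $Na\le N(\omega^\mu a)$. For a monomial $\Omega^ea=\omega^{\Omega e}a$ with $0<a<\Omega$, this gives

$$Na\le N(\Omega^ea),\qquad Ne\le N(\Omega e)\le N(\Omega e+a_1)\le N(\Omega^ea).$$

Since $N$ is additive over the monomials of an expansion, induction shows that every digit $a$ of $\alpha$ has $Na\le N\alpha<N\gamma$.

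(b) If $\gamma$ is an $\varepsilon$-number, use the comparison of the two kinds of shape and the monotonicity of $\psi$. Otherwise $\gamma=\omega^\alpha+\beta$ with $\alpha,\beta<\delta<\gamma$, so $\delta$ is not an $\varepsilon$-number either. Its pair $(\alpha',\beta')$ precedes $(\alpha,\beta)$ lexicographically, which gives $\sigma\delta<\sigma\gamma$. ∎

### 5.3. Inserting one ordinal per stage

Fix $x$ and put $\theta=\psi\Omega_x$, so that $\sigma\theta=\Omega_{x+5}$. List the ordinals in $[2,\theta)$ as $\delta_1,\delta_2,\dots$ in order of increasing $N$, breaking ties by increasing size. Put

$$A_t=\{0,1,\theta,\delta_1,\dots,\delta_t\}.$$

Every $\delta<\theta$ belongs to $A_t$ once $t\ge25^{N\delta}$. By Lemma 4(a), and because the only digit of $\sigma\theta$ is $1$,

$$\text{if }2\le\gamma\in A_{t+1},\text{ then the digits of }\sigma\gamma\text{ lie in }A_t\cap\gamma.\tag{4}$$

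**Lemma 5.** *There are strictly increasing maps $f_t:A_t\to\mathbb N$, fixing $0$ and $1$, with the following properties.*

*(i) $f_0(\theta)=2_{x+5}$, and $f_{t+1}$ extends ${\uparrow}_t\circ f_t$.*

*(ii) If $2\le\gamma\in A_t$, then $f_t(\gamma)$ has a base $b\ge2^t$ in $\mathcal D_t$, the map $f_t$ sends the digits of $\sigma\gamma$ below $b$, and*

$$f_t(\gamma)=T^{f_t}_{\Omega,b}(\sigma\gamma).$$

*Proof.* The map $f_0$ is prescribed, and it satisfies (ii) with $b=2$. Given $f_t$, let $f={\uparrow}_t\circ f_t$.

*The old ordinals.* Let $2\le\gamma\in A_t$ and $n=f_t(\gamma)$. Let $b$ be the base of $n$ in $\mathcal D_t$, and let $c$ be the base of $f(\gamma)$ in $\mathcal D_{t+1}$. By (ii), $n=b^e$ for some $e>1$. So $n$ is critical, and (F) gives

$$c>{\uparrow}_t(n-1)\ge n-1.$$

Hence $c\ge2b\ge2^{t+1}$. Moreover, the restriction of $f$ to all of $A_t\cap\gamma$ is a digit map from $\Omega$ to $c$. Lemmas 2(a) and 1 give $f(\gamma)=T^f_{\Omega,c}(\sigma\gamma)$. Thus (ii) persists for $\gamma$.

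*The new ordinal $\delta=\delta_{t+1}$.* Let $\gamma$ be the least element of $A_t$ above $\delta$, and let $c$ be the base of $f(\gamma)$. By (4), the set $A_t\cap\gamma=A_t\cap\delta$ contains the digits of both $\sigma\gamma$ and $\sigma\delta$. Lemma 4(b) gives $\Omega<\sigma\delta<\sigma\gamma$. Extend $f$ by

$$f_{t+1}(\delta)=T^f_{\Omega,c}(\sigma\delta).$$

By Lemma 1, for all $a\in A_t\cap\delta$,

$$f(a)<c=T^f_{\Omega,c}(\Omega)<f_{t+1}(\delta)<f(\gamma).$$

So $f_{t+1}$ is strictly increasing. The new value has base $c$, so (ii) holds for $\delta$ too. ∎

### 5.4. From descending ordinals to long Goodstein sequences

**Lemma 6.** *Suppose $\psi\Omega_x=\gamma_0>\gamma_1>\dots>\gamma_l\ge2$ and $25^{N\gamma_{k+1}}\le2_{x+k}$ for all $k<l$. Then $G(m)>2_{x+l}$ for every $m\ge2_{x+6}$.*

*Proof.* If $2\le\delta<\gamma$ lie in $A_t$, then $f_t(\delta)$ and $f_t(\gamma)$ are critical. Both are therefore multiples of the base of $f_t(\delta)$, and so

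$$f_t(\gamma)\ge f_t(\delta)+2^t.\tag{5}$$

A strictly increasing map on $\mathbb N$ does not shrink differences, and each Goodstein step subtracts only $1$. Hence, for $2\le\gamma\in A_t$,

$$m_t\ge f_t(\gamma)+s\quad\Longrightarrow\quad m_{t+s}\text{ is defined and }m_{t+s}\ge f_{t+s}(\gamma).\tag{6}$$

Put $t_k=2_{x+k}$. By hypothesis, $\gamma_k,\gamma_{k+1}\in A_{t_k}$ for $k<l$. We claim that $m_{t_k}\ge f_{t_k}(\gamma_k)$ for all $k\le l$.

For $k=0$, apply (6) to $m\ge2_{x+6}\ge f_0(\gamma_0)+t_0$. If the claim holds for some $k<l$, then (5) gives

$$m_{t_k}\ge f_{t_k}(\gamma_{k+1})+2^{t_k}.$$

Since $t_{k+1}-t_k\le2^{t_k}$, (6) gives the claim for $k+1$. In particular, $m_{t_l}>0$. ∎

*Proof of Theorem B.* Let $F$ be provably recursive in KP. Then so is

$$F^*(x)=\max\{F(m):m\le2_{x+7}\}.$$

Take $\lambda,g,h,\ell$ for $F^*$ from Theorem K. An elementary function of $(x,k)$ is bounded by a fixed number of exponentials applied to $x+k$. Hence, for all sufficiently large $x$ and all $k$,

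$$\lambda<\psi\Omega_x,\qquad 25^{N(2+h(x,k))}\le2_{x+k},\qquad g(x,k)\le2_{x+k},$$

where $2+h(x,k)$ is an ordinal sum.

For such $x$, apply Lemma 6 with $\gamma_{k+1}=2+h(x,k)$ for $0\le k\le\ell(x)$. Whenever $2_{x+6}\le m\le2_{x+7}$, it gives

$$G(m)>2_{x+\ell(x)+1}\ge g(x,\ell(x))=F^*(x)\ge F(m).$$

These intervals cover all large $m$, so $G$ eventually dominates $F$.

Finally, let $\exists z\,\chi(m,t,z)$, with $\chi$ bounded, be any formula that defines the relation $m_t=0$ for the greedy hierarchy. Suppose KP proved $\forall m\,\exists t\,\exists z\,\chi$. The least $y$ with $\exists t,z\le y\ \chi(m,t,z)$ would then be a provably recursive function of $m$ that bounds $G$. This contradicts what we have just shown. ∎
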